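\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\spro}{SPro}
\DeclareMathOperator{\togpro}{TogPro}
\DeclareMathOperator{\fr}{Fr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Resonance with frequency $3n-2$]{Resonance of alternating sign matrices and totally symmetric self-complementary plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

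\begin{document}

\begin{abstract}
In 2012, J.\ Striker and N.\ Williams observed that the number $3n-2$ governs the orbit sizes of two toggle group actions: superpromotion on $n\times n$ alternating sign matrices, and rowmotion on totally symmetric self-complementary plane partitions in a cube of side $2n$. Neither action has order $3n-2$ in general. K.\ Dilks, O.\ Pechenik, and Striker later asked for an explanation of each observation as an instance of resonance.

We solve both problems by showing that $3n-2$ steps of either action restore the frozen boundary of the object. For alternating sign matrices, superpromotion carries each frozen corner to the next one. For the plane partitions, we embed the action into rowmotion on a cube of side $2n-1$. It follows that the analogue of the Cameron--Fon-der-Flaass conjecture holds for both families: if $3n-2$ is prime, it divides every orbit size. We also show that almost every alternating sign matrix lies in an orbit of size divisible by $3n-2$, whether or not this number is prime.
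\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Alternating sign matrices (ASMs) and totally symmetric self-complementary plane partitions (TSSCPPs) are the order ideals of two tetrahedral posets. Each family carries a toggle group action whose orbit sizes, in computed cases, are mostly multiples of $3n-2$. This paper identifies the structure that has period $3n-2$. Subsection~\ref{ss:main} states the results, and Subsection~\ref{ss:history} describes the problems they answer.

\subsection{Main results}\label{ss:main}
Let $n\ge2$ throughout. For a finite poset $P$, write $J(P)$ for its set of order ideals. The \emph{toggle} at $p\in P$ adds or removes $p$ if the result is an order ideal, and otherwise does nothing. Suppose $H\colon P\to\Z$ takes different values at the two ends of each covering relation. Following \cite{DSV}, \emph{toggle-promotion} $\togpro_H$ toggles every element once, in increasing order of $H$. If $P$ is ranked, then $\togpro_{-\rk}$ is \emph{rowmotion} $\row$, which sends $I$ to the ideal generated by the minimal elements of $P\setminus I$ \cite{CF}.

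\begin{definition}\label{def:A}
The \emph{ASM poset} is
\[\A_n=\{(i,j,k)\in\Z^3 : i+j+k\text{ is odd},\ |i-j|<k<\min(i+j,\,2n-i-j)\},\]
where $(i,j,k)$ is covered by those of $(i\pm1,j,k+1)$ and $(i,j\pm1,k+1)$ that lie in $\A_n$. An $n\times n$ ASM $A$ has \emph{height function}
\[h(i,j)=i+j-2\sum_{i'\le i,\ j'\le j}A_{i'j'}\qquad(0\le i,j\le n),\]
and $A\mapsto\{(i,j,k)\in\A_n: k<h(i,j)\}$ is a bijection onto $J(\A_n)$ \cite{EKLP,SW}. \emph{Superpromotion} is $\spro=\togpro_H$ for $H(i,j,k)=2i+k$.
\end{definition}

Remark~\ref{rem:layers} compares this with the layer-by-layer description of superpromotion.

The map $\varrho(i,j,k)=(n-j,\,i,\,n-k)$ is an order-reversing bijection of $\A_n$ of order dividing four. It corresponds to a quarter turn of the matrix. Let $F$ be the face $\{k=i+j-1\}$ of $\A_n$, and put
\[\partial\A_n=F\cup\varrho F\cup\varrho^2F\cup\varrho^3F.\]
The \emph{frame} of $I\in J(\A_n)$ is $\fr(I)=I\cap\partial\A_n$. We have $(i,j,i+j-1)\in I$ exactly when the upper left $i\times j$ block of $A$ is zero. So the frame records the four \emph{frozen corners} of $A$, the largest Young diagrams of zeros at its four corners.

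The \textbf{first main result} says that superpromotion passes these corners around the matrix.

\begin{theorem}\label{thm:asm}
For every $I\in J(\A_n)$ and every $p=(i,j,k)\in\partial\A_n$,
\[p\in I\iff \varrho(p)\notin\spro^{(i+j+k-1)/2}(I).\]
Consequently, $\fr(\spro^{3n-2}(I))=\fr(I)$.
\end{theorem}

\begin{definition}
The \emph{TSSCPP poset} is
\[\T_n=\{(x,y,z)\in\Z^3: 0\le x\le y,\ z\ge0,\ y+z\le n-2\},\]
ordered componentwise. The \emph{frame} of $I\in J(\T_n)$ is $\fr(I)=I\cap\{z=0\}$.
\end{definition}

Up to duality, which does not affect the orbit structure of rowmotion, this is the poset of \cite{S,SW}. Its elements are the unit cubes, in a fundamental domain of the box of side $2n$, whose membership in a TSSCPP is not forced by symmetry. The frame records how the TSSCPP meets the surface of the box.

The \textbf{second main result} realizes this system inside a slightly smaller box. Let $\T_n^+$ be the disjoint union of $\T_n$ and one point, and write $[m]$ for the chain $1<\dots<m$.

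\begin{theorem}\label{thm:tsscpp}
There is an injection $J(\T_n^+)\to J([2n-1]^3)$ that commutes with rowmotion. Moreover, $\fr(\row^{3n-2}(I))=\fr(I)$ for every $I\in J(\T_n)$.
\end{theorem}

A triple $(X,\langle g\rangle,f)$ exhibits \emph{resonance with frequency $q$} if $f$ maps $X$ onto a set carrying a nontrivial action of a cyclic group $\langle c\rangle$ of order $q$, and $f(g\cdot x)=c\cdot f(x)$ for all $x$ \cite{DPS}. The \textbf{third main result} gives the two resonances and a divisibility property of every orbit.

\begin{theorem}\label{thm:res}
Let $(P,g)$ be $(\A_n,\spro)$ or $(\T_n,\row)$, and define the \emph{frame word}
\[W(I)=\big(\fr(I),\fr(gI),\dots,\fr(g^{3n-3}I)\big).\]
\begin{enumerate}
\item $(J(P),\langle g\rangle,W)$ exhibits resonance with frequency $3n-2$, where $c$ is the cyclic shift. For $n\ge3$, the shift has order exactly $3n-2$ on the image of $W$.
\item Every orbit size $L$ satisfies $\gcd(L,3n-2)>1$. In particular, if $3n-2$ is prime, then it divides every orbit size.
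\end{enumerate}
\end{theorem}

When $3n-2$ is composite, it need not divide every orbit size. For $n=4$, both actions have orbit sizes $10,10,10,5,5,2$. The \textbf{last main result} shows that such exceptions are rare for ASMs. The same argument applies to ordinary plane partitions in a cube.

\begin{theorem}\label{thm:most}
\leavevmode
\begin{enumerate}
\item The proportion of $n\times n$ ASMs whose superpromotion orbit has size divisible by $3n-2$ tends to $1$ as $n\to\infty$.
\item For $N\ge5$, the proportion of ideals of $[N]^3$ whose rowmotion orbit has size not divisible by $3N-1$ is at most $(2/3)^N\log_2(3N-1)$.
\end{enumerate}
\end{theorem}

\textbf{Organization.} Section~\ref{sec:hist} gives a description of orbits in which their symmetries are visible. Sections~\ref{sec:asm} and~\ref{sec:tsscpp} prove Theorems~\ref{thm:asm} and~\ref{thm:tsscpp}, and are independent of each other. Section~\ref{sec:res} proves Theorems~\ref{thm:res} and~\ref{thm:most}.

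\subsection{A brief history of resonance}\label{ss:history}

\subsubsection{The two problems}
B.\ Wieland \cite{W} proved that gyration of an ASM rotates its link pattern, a noncrossing matching of $2n$ points. Striker and Williams \cite{SW} showed that gyration is conjugate to rowmotion on $J(\A_n)$. They also introduced superpromotion, and proved that for $n\ge3$ both its order and the order of rowmotion on $J(\T_n)$ are divisible by $3n-2$. Their computations show that these orders can be larger. Rowmotion on $J(\T_5)$ has orbits of sizes $13$, $26$, and $39$, and superpromotion on $J(\A_7)$ has orbits of sizes $19$ and $57$.

Dilks, Pechenik, and Striker \cite{DPS} defined resonance to describe behavior of this kind, and noted that Wieland's theorem is an instance. Their final section poses the problems of establishing resonance with frequency $3n-2$ for these two actions. To our knowledge, both problems have remained open.

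\subsubsection{Increasing labelings and frames}
By \cite{DPS}, rowmotion on $J([a]\times[b]\times[c])$ is equivalent to $K$-promotion on increasing tableaux of shape $a\times b$ with entries at most $q=a+b+c-1$. This action cyclically shifts the binary content of the tableau. Dilks, Striker, and C.\ Vorland \cite{DSV} extended these results to increasing labelings of any poset with a global bound on the labels. Their resonance theorem does not apply here: the labelings that encode $J(\T_n)$ have bounds that vary with the element, and the function $H$ defining $\spro$ is not a column toggle order.

Pechenik \cite{P1} proved that $q$ steps of $K$-promotion restore the outer rows and columns of a rectangular increasing tableau. He called these the frame. R.\ Patrias and Pechenik \cite{PP} deduced that every orbit size has a common factor with $q$, which proved a conjecture of P.\ Cameron and D.\ Fon-der-Flaass \cite{CF}. Pechenik \cite{P2} then treated products of a minuscule poset with a chain.

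These are the closest precedents for our results. We use Pechenik's work in Section~\ref{sec:tsscpp}, and our passage from frames to orbit sizes follows \cite{PP}. The frame word is modeled on binary content, whose $s$th letter records whether the corner entry is $1$ after $s-1$ promotions.

\section{Histories of toggle group actions}\label{sec:hist}
Here we describe a whole orbit by local equations. The idea is a form of the recombination of D.\ Einstein and J.\ Propp \cite{EP}; see also \cite{V}.

\begin{definition}
Let $m\ge2$. Call $H\colon P\to\Z$ an \emph{$m$-toggle order} if $0<|H(p)-H(p')|<m$ whenever $p\lessdot p'$. An \emph{event} is a pair $(p,\tau)\in P\times\Z$ with $\tau\equiv H(p)\pmod m$. Given an event $(p,\tau)$, each neighbor $p'$ of $p$ in the Hasse diagram has a unique event $(p',\tau')$ with $\tau<\tau'<\tau+m$. A \emph{history} is a function $\omega$ from events to $\{0,1\}$ such that, at every event,
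\begin{align}
\min\{\omega(p,\tau),\omega(p,\tau+m)\}&=\max_{p'\gtrdot p}\omega(p',\tau'),\label{eq:up}\\
\max\{\omega(p,\tau),\omega(p,\tau+m)\}&=\min_{p'\lessdot p}\omega(p',\tau').\label{eq:down}
\end{align}
An empty maximum is $0$ and an empty minimum is $1$.
\end{definition}

\begin{lemma}\label{lem:hist}
For a history $\omega$, put $I_s=\{p:\omega(p,H(p)+ms)=1\}$. Then $\omega\mapsto I_0$ is a bijection from histories to $J(P)$, and $I_s=\togpro_H^s(I_0)$ for all $s\in\Z$.
\end{lemma}

\begin{proof}
Start from an orbit $(I_s)$, and define $\omega$ by the given formula. Let $\tau=H(p)+ms$. When $p$ is toggled on the way from $I_s$ to $I_{s+1}$, each neighbor $p'$ is in state $\omega(p',\tau')$. Now $p$ is present both before and after its toggle exactly when some upper cover is present. It is absent both before and after exactly when some lower cover is absent. These statements are \eqref{eq:up} and \eqref{eq:down}.

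Conversely, let $\omega$ be a history. By \eqref{eq:up}, $\omega(p',\tau')\le\omega(p,\tau)$ whenever $p\lessdot p'$ and $|\tau-\tau'|<m$. Hence $I_0$ is an order ideal. The sum of the two equations expresses $\omega(p,\tau)+\omega(p,\tau+m)$ in terms of the neighbors. So $I_s$ determines $I_{s+1}$, in increasing order of $H$, and determines $I_{s-1}$, in decreasing order of $H$. Thus $I_0$ determines $\omega$.
\end{proof}

The set of histories depends only on $H$ modulo $m$, and adding a constant to $H$ only translates time. The $2$-toggle orders are the column toggle orders of \cite{DSV}. We use $m=4$ for $\A_n$, and $m=2$ with $H\equiv\rk$ (up to a constant) for all other posets.

\section{Superpromotion on alternating sign matrices}\label{sec:asm}
To prove Theorem~\ref{thm:asm}, we encode an orbit as an array of lattice paths. A frozen rectangle creates a pattern in this array, which we call a grid. We show that grids are transported across the array, and that on the far side a grid forces a frozen rectangle in the next corner.

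\subsection{Paths, strips, and ladders}
The covering relations of $\A_n$ have directions $(1,0,1)$, $(-1,0,1)$, $(0,1,1)$, and $(0,-1,1)$. Along these, $H=2i+k$ changes by $3$, $-1$, $1$, and $1$. So $H$ is a $4$-toggle order.

\begin{remark}\label{rem:layers}
In \cite{SW}, superpromotion applies promotion successively to the root poset layers of $\A_n$. In our coordinates one may take the layers to be $\{k-i+j=2r-1\}\cong\Phi^+(A_{n-r})$. A product of all the toggles depends only on which end of each cover is toggled first. Layer-by-layer promotion treats the two directions between layers alike, and the two directions within a layer oppositely. So it toggles the lower end first in exactly one, or exactly three, of the four directions. The symmetries of the square permute these eight rules transitively, and $H$ gives one of them. Hence all such conventions agree with Definition~\ref{def:A} up to a symmetry of the square.
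\end{remark}

A \emph{path} is a function $g\colon\{0,\dots,n\}\to\Z$ with steps $\pm1$. It \emph{rises at $d$} if $g(d)>g(d-1)$, and \emph{falls at $d$} if $g(d)<g(d-1)$. \emph{Peaks} and \emph{valleys} are local maxima and minima in $\{1,\dots,n-1\}$. We write $d\to e$ in $g$ if $|d-e|=1$ and $g(d)<g(e)$. Two paths are \emph{adjacent} if their difference is $\pm1$ at every point.

\begin{lemma}\label{lem:adj}
Let $f$ and $g$ be adjacent paths with $f(d)>g(d)$.
\begin{enumerate}
\item[(a)] If $d\to e$ in $f$, then $f(e)>g(e)$ and $d\to e$ in $g$.
\item[(b)] If $e\to d$ in $g$, then $f(e)>g(e)$ and $e\to d$ in $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $f(e)=g(d)+2$ forces $g(e)=g(d)+1$. In (b), $g(e)=f(d)-2$ forces $f(e)=f(d)-1$.
\end{proof}

\begin{definition}
A \emph{strip} is a sequence $g=(g_0,\dots,g_k)$ of paths in which consecutive paths are adjacent. A \emph{letter} of $g$ is a pair $(\sigma,d)$ with $1\le\sigma\le k$ and $g_{\sigma-1}(d)>g_\sigma(d)$. It has \emph{level} $\sigma$ and \emph{column} $d$.

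Let $g'$ be a second strip, with $g'_s$ adjacent to $g_s$ for each $s$. A letter $(\sigma,d)$ of $g$ is
\begin{itemize}
\item \emph{carried} if $g'_{\sigma-1}(d)>g_{\sigma-1}(d)$;
\item \emph{pinned} if it is not carried and $d$ is a peak of $g_{\sigma-1}$;
\item \emph{loose} otherwise.
\end{itemize}
The pair $(g,g')$ is a \emph{ladder} if the following hold.
\begin{enumerate}
\item[(L1)] Every letter of $g$ in column $0$ or $n$ is carried.
\item[(L2)] $g'_\sigma(d)<g_{\sigma-1}(d)$ if and only if $(\sigma,d)$ is a pinned letter of $g$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:P}
In a ladder, carried and pinned letters of $g$ are also letters of $g'$. Furthermore:
\begin{enumerate}
\item[(P1)] If $(\sigma,d)$ and $(\sigma+1,d)$ are letters of $g$, then $(\sigma+1,d)$ is carried if and only if $(\sigma,d)$ is not pinned.
\item[(P2)] If $(\sigma,d)$ is pinned, then $d$ is a valley of $g'_\sigma$.
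\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\sigma,d)$ be a letter and $v=g_{\sigma-1}(d)$, so $g_\sigma(d)=v-1$. By (L2), $g'_\sigma(d)$ is $v-2$ if the letter is pinned, and $v$ otherwise. This gives the first assertion and (P1). Suppose the letter is pinned and $e=d\pm1$. Then $e$ is not a peak of $g_{\sigma-1}$, so (L2) gives $g'_\sigma(e)\ge g_{\sigma-1}(e)=v-1$. This gives (P2).
\end{proof}

Fix an orbit $I_s=\spro^s(I_0)$. For $0\le t-s\le n$, let $h_{s,t}$ be row $t-s$ of the height function of $I_s$. For $t-s>n$, set $h_{s,t}(d)=t-s-d$; this formula also holds when $t-s=n$.

\begin{lemma}\label{lem:ladder}
For $1\le k\le t$, the strips $(h_{0,t},\dots,h_{k,t})$ and $(h_{0,t+1},\dots,h_{k,t+1})$ form a ladder.
\end{lemma}

\begin{proof}
For a cover joining rows $i$ and $i+1$, the end in row $i$ has the smaller value of $H$. So $\spro$ may be performed on the rows $i=1,\dots,n-1$ in turn, toggling each row in increasing order of the third coordinate. While row $i=t-s$ changes from $h_{s,t}$ to $h_{s+1,t+1}$, the rows beside it are $h_{s+1,t}$ and $h_{s,t+1}$. This gives the required adjacencies, which are clear for the added paths.

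A toggle changes a height exactly when the four neighboring heights all equal its third coordinate. A height $v=h_{s,t}(d)$ can therefore be lowered only by the toggle at $(i,d,v-1)$. When this toggle is reached, the heights in columns $d\pm1$ still have their old values. So the height is lowered exactly when $v$ exceeds each of $h_{s,t}(d\pm1)$, $h_{s+1,t}(d)$, and $h_{s,t+1}(d)$. This is (L2) on level $s+1$ when $t-s<n$. When $t-s\ge n$, no height is lowered and every letter on that level is carried.

Letters in column $0$ are carried because $h_{s,t}(0)=t-s$. A letter $(\sigma,n)$ occurs only when $t-\sigma\ge n$, so it is carried too. This is (L1).
\end{proof}

\subsection{Transport of grids}
For letters on consecutive levels of a strip $g$, in columns at least $1$, define
\[(\sigma,d)\prec(\sigma+1,e)\quad\text{if } d<e,\text{ or if } d=e\text{ and }g_\sigma\text{ rises at }d,\]
and $(\sigma+1,e)\prec(\sigma,d)$ otherwise. A letter lies \emph{between} two letters of a neighboring level if it follows one of them and precedes the other.

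\begin{definition}
Let $k=i+j-1$. An \emph{$i\times j$ grid} in a strip $(g_0,\dots,g_k)$ is a family of letters $w(a,b)$, for $1\le a\le i$ and $1\le b\le j$. The letter $w(a,b)$ must have level $j+a-b$ and column at least $1$, and we require
\[w(a,b)\prec w(a+1,b),\qquad w(a,b)\prec w(a,b+1)\]
whenever these letters are defined. We call the letters of the grid \emph{marks}.
\end{definition}

The relations $w(a,b)\prec w(a,b+1)\prec w(a+1,b+1)$ give the following property.
\begin{enumerate}
\item[(G)] Between any two marks on level $\sigma$ lies a mark on level $\sigma-1$.
\end{enumerate}

The levels of a grid spell a reduced word of a rectangular Grassmannian permutation. The next proposition was suggested by the invariance of the Hecke permutation of an increasing tableau under $K$-jeu de taquin \cite{BS}. The local rule here is different, and we give a direct proof.

\begin{proposition}\label{prop:transport}
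Let $(g,g')$ be a ladder. If $g$ has an $i\times j$ grid, then so does $g'$. The new grid can be chosen with the following property: if a mark on level $\sigma$ has column at least $b$, and $g_\sigma$ rises at $b$, then the corresponding new mark has column at least $b$.
\end{proposition}

\begin{proof}
We move the marks in two steps. Each preserves the relation $\prec$ for every pair of marks on consecutive levels. Letters are letters of $g$ unless stated otherwise.

\smallskip
\textbf{Step 1: pushing marks within $g$.} Say that a mark $(\sigma,d)$ \emph{can be pushed to $e$} if
\begin{enumerate}
\item[(i)] $d\to e$ in $g_{\sigma-1}$, and the letter $(\sigma,e)$ is not carried;
\item[(ii)] no mark on level $\sigma-1$ lies between $(\sigma,d)$ and $(\sigma,e)$;
\item[(iii)] when $e=d-1$, the pairs $(\sigma,e)$ and $(\sigma+1,e)$ are not both pinned letters.
\end{enumerate}
In (i), $(\sigma,e)$ is a letter by Lemma~\ref{lem:adj}(a), and $e\ge1$ by (L1). To push the mark, move it to $(\sigma,e)$. If $(\sigma+1,d)$ is a mark between $(\sigma,d)$ and $(\sigma,e)$, move it to $(\sigma+1,e)$, and continue in this way through the following levels. Suppose the moved marks have levels $\sigma,\dots,\sigma'$. By Lemma~\ref{lem:adj}(a), $(r,e)$ is a letter and $d\to e$ in $g_r$ for all $\sigma\le r\le\sigma'$.

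For these $r$, we claim that a letter $(r+1,e)$ never lies between $(r,d)$ and $(r,e)$. If $e=d+1$, this holds because $g_r$ rises at $e$. Now let $e=d-1$. We may assume that $(\sigma+1,e)$ is a letter, since otherwise $\sigma'=\sigma$ and there is nothing to prove. If $g_\sigma$ rose at $e$, then $e$ would be a peak of $g_\sigma$, and hence of $g_{\sigma-1}$ by Lemma~\ref{lem:adj}(b). Then $(\sigma,e)$ would be pinned, and so would $(\sigma+1,e)$ by (P1), contrary to (iii). So $g_\sigma$ falls at $e$, and by Lemma~\ref{lem:adj}(a) so does each $g_r$. This proves the claim.

Thus the only letter on level $r+1$ that the moving mark on level $r$ can pass is $(r+1,d)$. If that letter is marked and is passed, then it moves too. In this case
\[(r,d),\quad(r+1,d),\quad(r,e),\quad(r+1,e)\]
occur in this order or its reverse, so the two moving marks keep their relative order. The only letter on level $r$ passed by the second mark is $(r,e)$. It was unmarked before the push: this follows from (G), using (ii) for $r=\sigma$ and induction for $r>\sigma$. By (ii), no mark on level $\sigma-1$ is passed. Hence a push preserves all relations between marks.

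Each push increases the sum of $g_r(c)$ over the marks $(r,c)$. We may therefore push until no push is possible.

Call a mark \emph{anchored at $d$} if it is $(\sigma,d)$ or $(\sigma,d+1)$, where $(\sigma,d)$ is pinned. A mark has at most one anchor, since peaks are not adjacent. The grid now has two further properties.

(A) \emph{Every unanchored mark is carried.} Pinned marks are anchored, so consider a loose mark $(\sigma,d)$. Put $e=d-1$ if $g_{\sigma-1}$ falls at $d$, and $e=d+1$ otherwise. Then $d\to e$ in $g_{\sigma-1}$, and (i) follows from Lemma~\ref{lem:adj}(a) applied to $g_{\sigma-1}$ and $g'_{\sigma-1}$. By the choice of $e$, a letter $(\sigma-1,d)$ does not lie between $(\sigma,d)$ and $(\sigma,e)$. Also, $(\sigma-1,e)$ is not a letter. Otherwise Lemma~\ref{lem:adj}(b) would make $(\sigma-1,d)$ a letter that is not pinned, and $(\sigma,d)$ would be carried by (P1). So (ii) holds. Therefore (iii) fails, and the mark is anchored at $d-1$.

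(B) \emph{If $(\sigma,d)$ is pinned and $(\sigma,d+1)$ is a mark, then $(\sigma,d)$ is not a mark, and $(\sigma+1,d)$ is pinned.} Since $d$ is a peak of $g_{\sigma-1}$, no letter on level $\sigma-1$ lies between $(\sigma,d)$ and $(\sigma,d+1)$. The first assertion follows from (G). Conditions (i) and (ii) hold for pushing the mark to $d$, so (iii) fails, which is the second assertion.

\smallskip
\textbf{Step 2: passing to $g'$.} If a mark $x$ on level $\sigma$ is anchored at $d$, put
\[x'=\begin{cases}(\sigma,d+1)&\text{if $(\sigma-1,d)$ is a mark},\\(\sigma,d)&\text{otherwise.}\end{cases}\]
If $x$ is unanchored, put $x'=x$. Each $x'$ is a letter of $g'$. In the first displayed case, $(\sigma-1,d)$ is pinned by (P1), so $d$ is a valley of $g'_{\sigma-1}$, and Lemma~\ref{lem:adj}(a) applies to the letter $(\sigma,d)$ of $g'$. In the other cases, use (A) and Lemma~\ref{lem:P}.

Let $x$ and $y$ be marks on levels $\sigma$ and $\sigma+1$. We show that $x\prec y$ in $g$ exactly when $x'\prec y'$ in $g'$. Note that an anchor of $x$ is a valley of $g'_\sigma$, and an anchor of $y$ is a peak of $g_\sigma$.

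\emph{Case 1: both are anchored at $d$.} Then $x\prec y$ exactly when $x=(\sigma,d)$. By (B), this is equivalent to $(\sigma,d)$ being a mark, and thus to $y'=(\sigma+1,d+1)$. Since $d$ is a valley of $g'_\sigma$, the last condition is equivalent to $x'\prec y'$.

\emph{Case 2: $x$ is anchored at $d$, and $y$ at $e\ne d$.} If $d<e$, then $x\prec y$ and $x'\prec y'$, because the columns can tie only at $d+1=e$, where $g_\sigma$ and $g'_\sigma$ both rise. If $e<d$, then $y\prec x$ and $y'\prec x'$, because the columns can tie only at $e+1=d$, where both paths fall.

\emph{Case 3: only $x$ is anchored, at $d$.} Let $y$ have column $e$. By (A) and (P1), $e\ne d$. If $e<d$, then $y$ comes first in both strips. If $e>d$, then $x'\prec y'$, since $g'_\sigma$ rises at $d+1$. Also $x\prec y$, since a tie in column $d+1$ would make $y$ anchored by (B).

\emph{Case 4: only $y$ is anchored, at $d$.} Let $x$ have column $c$. If $(\sigma,d)$ is a letter, it is pinned by (P1). Then $c\notin\{d,d+1\}$, and the columns decide the order in both strips. Otherwise $c\ne d$ and $y'=(\sigma+1,d)$. Since $g_\sigma$ falls at $d+1$, the mark $x$ comes first in either strip exactly when $c<d$.

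\emph{Case 5: neither is anchored.} The order can change only if $x$ and $y$ share a column $d$ at which $g_\sigma$ and $g'_\sigma$ take different steps. Since $y$ is carried, $g'_\sigma(d)>g_\sigma(d)$. So $g_\sigma$ must fall at $d$, and $g'_\sigma(d-1)<g_\sigma(d-1)$. Thus (i) holds for pushing $y$ to $d-1$. If $(\sigma,d-1)$ were a letter, it would be pinned by (P1), and $x$ would be anchored. So (ii) holds. Finally, (iii) holds because $y$ is unanchored. This contradicts the fact that no push is possible.

Hence the new marks form a grid in $g'$. In Step~1, a mark on level $r$ moves from column $d$ to column $d-1$ only if $g_r$ falls at $d$. The same holds in Step~2, by (B). This proves the last assertion.
\end{proof}

\subsection{Rotation of the frozen corners}

\begin{proposition}\label{prop:corner}
If $p=(i,j,k)\in F\cap I_0$, then $\varrho(p)\notin I_k$.
\end{proposition}

\begin{proof}
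Here $k=i+j-1\le n-1$. Say that a path \emph{rises through $b$} if it rises at $1,\dots,b$, and define \emph{falls through $b$} likewise. The hypothesis says that $h_{0,i}$ rises through $j$. We must show that row $n-j$ of $I_k$, which is $h_{k,n+i-1}$, falls through $i$.

\smallskip
\emph{Creating a grid.} For $1\le b\le j$ and $t=i+j-b$, we claim that
\begin{equation}\label{eq:rise}
h_{s,t}\text{ rises through }b\qquad\text{for all }j-b\le s\le t.
\end{equation}
By Lemma~\ref{lem:adj}(a), applied repeatedly from column $0$, it suffices to treat $s=j-b$. For $b=j$ this is the hypothesis. If $h_{s,t}$ rises through $b$, it has no peak in columns below $b$, so $h_{s+1,t+1}\ge h_{s,t}$ in those columns by (L2). The two paths agree at $0$, so $h_{s+1,t+1}$ rises through $b-1$. This proves \eqref{eq:rise}.

By descending induction on $b$, we construct a grid $(w(a,c))_{1\le a\le i,\ b\le c\le j}$ in the strip $(h_{0,t},\dots,h_{t,t})$, in which every $w(a,b)$ has column $b$. For $b=j$, take $w(a,j)=(a,j)$; this is a grid by \eqref{eq:rise}. Given the grid for some $b>1$, transport it from $t$ to $t+1$ using Lemma~\ref{lem:ladder} and Proposition~\ref{prop:transport}. By \eqref{eq:rise}, the marks $w(a,b)$ remain in columns at least $b$. Append the path $h_{t+1,t+1}$ to the strip, and set
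\[w(a,b-1)=(j+a-b+1,\ b-1).\]
By \eqref{eq:rise} for $b-1$, these are letters, and $w(a,b-1)\prec w(a+1,b-1)$. Comparing columns gives $w(a,b-1)\prec w(a,b)$. At $b=1$ we obtain an $i\times j$ grid in $(h_{0,k},\dots,h_{k,k})$.

\smallskip
\emph{Reading the grid.} Transport this grid repeatedly, until it lies in the strip with paths $g_s=h_{s,n+i-1}$, $0\le s\le k$. For $s\le i-1$, the path $g_s$ falls everywhere.

We claim that if $w(a,b)=(\sigma,d)$, then $g_\sigma$ falls through $d$. By Lemma~\ref{lem:adj}(a), applied leftward from column $d$, it suffices to show that $g_{\sigma-1}$ falls through $d$. If $b=j$, this holds because $\sigma=a\le i$. If $b<j$, it follows by descending induction on $b$, because $w(a,b+1)$ has level $\sigma-1$ and column at least $d$.

By the claim and the definition of $\prec$, the marks $w(1,1)\prec\dots\prec w(i,1)$ have strictly increasing columns. So $w(i,1)$ has column at least $i$. Its level is $k$, and hence $g_k$ falls through $i$.
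\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asm}]
Put $q=3n-2$. Since $i+j+k$ is odd for $p=(i,j,k)\in\A_n$,
\begin{equation}\label{eq:shift}
H(\varrho p)-H(p)=3n-2(i+j+k)=q-4\cdot\frac{i+j+k-1}{2}\equiv q\pmod4.
\end{equation}
So $(p,\tau)\mapsto(\varrho p,\tau+q)$ permutes the events. For a history $\omega$, define
\[\omega^*(p,\tau)=1-\omega(\varrho p,\tau+q).\]
Reversing the order and complementing the values interchanges \eqref{eq:up} and \eqref{eq:down}. Thus $\omega\mapsto\omega^*$ permutes the finite set of histories.

By \eqref{eq:shift}, Proposition~\ref{prop:corner} says that $\omega\le\omega^*$ on all events over $F$, for every history $\omega$. The sequence $\omega,\omega^*,\omega^{**},\dots$ returns to $\omega$, so in fact $\omega=\omega^*$ over $F$. If this equality holds over $p$ for all histories, then it holds over $\varrho p$, since
\[\omega^*(\varrho p,\tau+q)=1-\omega^{**}(p,\tau)=1-\omega^*(p,\tau)=\omega(\varrho p,\tau+q).\]
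Hence $\omega=\omega^*$ over $\partial\A_n$. By \eqref{eq:shift}, this is the first assertion. Applying it four times gives $\omega(p,\tau+4q)=\omega(p,\tau)$ for $p\in\partial\A_n$, which is the second.
\end{proof}

Let $\tp(A)$ and $\bt(A)$ be the columns of the $1$ in the first and last rows of $A$.

\begin{corollary}\label{cor:top}
Every $n\times n$ ASM satisfies $\bt(\spro^n(A))=n+1-\tp(A)$. In particular, $\tp+\bt$ has average $n+1$ on every orbit.
\end{corollary}

\begin{proof}
The ideal of $A$ contains $p=(1,j,j)$ exactly when $\tp(A)>j$. It contains $\varrho^2p=(n-1,n-j,j)$ exactly when $\bt(A)\le n-j$. Apply Theorem~\ref{thm:asm} to $p$ and then to $\varrho p$. The two exponents are $j$ and $n-j$.
\end{proof}

\begin{example}
The following matrix has an orbit of size $10$. The table shows that $\bt$ at time $s+4$ equals $5-\tp$ at time $s$.
\[
\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&1&-1&1\\0&0&1&0\end{pmatrix}
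\qquad
\begin{array}{c|cccccccccc}
s&0&1&2&3&4&5&6&7&8&9\\\hline
\tp&1&3&2&3&2&3&2&4&3&2\\
\bt&3&1&2&3&4&2&3&2&3&2
\end{array}
\]
\end{example}

\section{Rowmotion on totally symmetric self-complementary plane partitions}\label{sec:tsscpp}
Complementation in the cube of side $2n$ changes the parity of rank. So the usual symmetric copies of $\T_n$ are not toggled at the same times in a history. We instead fit twelve displaced copies into the cube of side $2n-1$, where they are.

\subsection{Opposite faces of a box}
The next lemma restates a result of Pechenik \cite[Section~2]{P1} in terms of histories. We include the deduction in order to fix the time shift.

\begin{lemma}\label{lem:box}
Let $\omega$ be a history on $[a]\times[b]\times[c]$, and let $q=a+b+c-1$. Let $p=(a,y,z)$, with antipode $\bar p=(1,b+1-y,c+1-z)$. Then $\omega(\bar p,\tau+q)=1-\omega(p,\tau)$ for every event $(p,\tau)$.
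\end{lemma}

\begin{proof}
Use the column toggle order $H(x,y,z)=x+y-z+c-1$, and let $I_s$ be as in Lemma~\ref{lem:hist}. By \cite{DPS,DSV}, the rule
\[(x,y,z)\in I_s\iff T_s(x,y)\le H(x,y,z)\]
defines increasing tableaux $T_s$ of shape $a\times b$ with entries at most $q$, and $T_{s+1}$ is the $K$-promotion of $T_s$.

Put $\ell=H(p)$, so that $H(\bar p)=q-\ell$. The entries at most $q-\ell$ in $T_{s+\ell}$ are obtained from the entries greater than $\ell$ in $T_s$ by $K$-jeu de taquin slides and subtraction of $\ell$. By a theorem of H.\ Thomas and A.\ Yong \cite[Theorem~6.1]{TY}, slides preserve the length of the longest strictly increasing subsequence of the row reading word. For a straight shape this is the length of the first row, and for a rotated straight shape it is the length of the last row.

Hence the last row of $T_s$ has as many entries greater than $\ell$ as the first row of $T_{s+\ell}$ has entries at most $q-\ell$. That is, $p\in I_s$ if and only if $\bar p\notin I_{s+\ell}$. These two events have times $\ell+2s$ and $(q-\ell)+2(s+\ell)$, which differ by $q$.
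\end{proof}

\subsection{Six pyramids in a cube}
Put $M=n-1$ and $B=\{-M,\dots,M\}^3\cong[2n-1]^3$. Define
\[\kappa(X,Y,Z)=(-Y,-Z,-X).\]
This map reverses the order of $B$ and preserves the parity of $X+Y+Z$. Its square is a cyclic shift of the coordinates, and $\kappa^3=-1$. Let
\[Q=\{(X,Y,Z)\in B:X\ge1,\ Y\ge0\},\qquad \Pi=\{(X,Y,Z)\in Q:X+Z\le0,\ Y+Z\le-1\}.\]
We call the six sets $\kappa^r\Pi$ \emph{pyramids}. Let $U$ be the union of the three cyclic shifts of $Q\setminus\Pi$. It is an order filter, and $\kappa U=-U$.

\begin{lemma}\label{lem:pyr}
\leavevmode
\begin{enumerate}
\item $B$ is the disjoint union of the six pyramids, $U$, $-U$, and the origin.
\item Upper covers of elements of $\Pi$ lie in $\Pi\cup U$, and lower covers lie in $\Pi\cup(-U)$.
\item Every minimal element of $U$ is a cyclic shift of $(r,0,1-r)$ or $(1,r,-r)$ for some $1\le r\le M$.
\end{enumerate}
\end{lemma}

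\begin{proof}
(1) On $\Pi$ we have $X>0$, $Y\ge0$, and $Z<0$. So $X\le0$ on $\kappa\Pi$, $\kappa^2\Pi$, and $\kappa^3\Pi$, while $Y<0$ on $\kappa^4\Pi$ and $\kappa^5\Pi$. Thus $\Pi$ is the only pyramid that meets $Q$. Also, the coordinate sum is positive on $U$. Disjointness follows by symmetry.

To see that the sets cover $B$, it suffices to consider a nonzero point with nonnegative coordinate sum. If it has a cyclic shift in $Q$, we are done. Otherwise, after a cyclic shift, it has $X\ge1$, $Y\le-1$, and $Z\le0$. It then lies in
\[\kappa^{-1}\Pi=\{Y\le-1,\ Z\le0,\ X+Y\ge0,\ X+Z\ge1\}.\]

(2) Upper covers stay in $Q$. A lower cover of $(X,Y,Z)\in\Pi$ that lies outside $\Pi$ is $(0,Y,Z)$ or $(X,-1,Z)$. The negatives of these points have the cyclic shifts $(-Z,0,-Y)$ and $(1,-Z,-X)$, which lie in $Q\setminus\Pi$.

(3) Let $(X,Y,Z)$ be minimal in $Q\setminus\Pi$. If $X+Z\ge1$, minimality gives $Y=0$ and $X+Z=1$. If $Y+Z\ge0$, it gives $X=1$ and $Y+Z=0$. The point $(1,0,0)$ belongs to the first family.
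\end{proof}

Writing $(X,Y,Z)=(x+1,y,z-M)$ identifies $\Pi$ with
\[\{(x,y,z)\in\Z_{\ge0}^3:x+z\le n-2,\ y+z\le n-2\}.\]
Let $\pi\colon\Pi\to\T_n$ be the folding $(x,y,z)\mapsto(\min(x,y),\max(x,y),z)$. It maps the upper covers of $p$ in $\Pi$ onto the upper covers of $\pi(p)$, and likewise for lower covers.

\begin{proof}[Proof of Theorem~\ref{thm:tsscpp}]
Let $*$ be the extra point of $\T_n^+$. Take $H=-(x+y+z)$ on $\T_n$, take $H(*)=n$, and take $H=n-(X+Y+Z)$ on $B$. On both posets $\togpro_H=\row$. The maps $\pi$ and $\kappa$ preserve $H$ modulo $2$. Given a history $\omega$ on $\T_n^+$, define
\[
\tilde\omega(u,\tau)=\begin{cases}
\omega(\pi(p),\tau)&u=\kappa^rp,\ p\in\Pi,\ r\text{ even},\\
1-\omega(\pi(p),\tau)&u=\kappa^rp,\ p\in\Pi,\ r\text{ odd},\\
0&u\in U,\\
1&u\in-U,\\
\omega(*,\tau)&u=0.
\end{cases}
\]
For $u\ne0$ we then have
\begin{equation}\label{eq:sym}
\tilde\omega(\kappa u,\tau)=1-\tilde\omega(u,\tau).
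\end{equation}
We check that $\tilde\omega$ is a history.

At $u\in\Pi$, upper covers outside $\Pi$ have value $0$ and lower covers outside $\Pi$ have value $1$, by Lemma~\ref{lem:pyr}(2). So the equations at $u$ reduce to those at $\pi(u)$. The origin has its upper covers in $U$ and its lower covers in $-U$, so its equations reduce to those at $*$.

At $u\in U$, equation \eqref{eq:up} holds because $U$ is a filter. For \eqref{eq:down}, we need a lower cover with value $0$ at each relevant time. This is clear unless $u$ is minimal in $U$, so we may take $u$ to be one of the points in Lemma~\ref{lem:pyr}(3). The elements
\[p_r=(r,0,-r),\qquad p'_r=(1,r-1,-r)\]
of $\Pi$ have the same image under $\pi$. The point $(r,0,1-r)$ covers both $p_r$ and $\kappa^{-1}p'_r=(r,-1,1-r)$. The point $(1,r,-r)$ covers both $p'_r$ and $\kappa p_r=(0,r,-r)$. In each case the two lower covers have complementary values, so one of them has value $0$.

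The checks on $\Pi$ and $U$ do not use the value at the origin. By \eqref{eq:sym}, they therefore give the equations on the other pyramids and on $-U$. So $\tilde\omega$ is a history. The map $\omega\mapsto\tilde\omega$ is injective and commutes with translation of time by $2$. Lemma~\ref{lem:hist} now gives the equivariant injection.

An element of $\T_n$ with $z=0$ is $\pi(p)$ for some $p\in\Pi$ with $Z=-M$. Then $u=\kappa^{-1}p$ lies on the face $X=M$ of $B$. Apply Lemma~\ref{lem:box} with $q=3(2n-1)-1=6n-4$, and use \eqref{eq:sym} three times:
\[\tilde\omega(u,\tau)=1-\tilde\omega(-u,\tau+6n-4)=\tilde\omega(u,\tau+6n-4).\]
Thus $\omega(\pi(p),\cdot)$ has period $2(3n-2)$, which is $3n-2$ steps of rowmotion.
\end{proof}

\section{Resonance and orbit sizes}\label{sec:res}

\subsection{All orbits}

\begin{lemma}\label{lem:moves}
For $(P,g)$ as in Theorem~\ref{thm:res}, $\fr(gI)\ne\fr(I)$ for every $I\in J(P)$.
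\end{lemma}

\begin{proof}
Let $P=\A_n$. If $I\cap F$ is empty, then $\spro$ adds the minimal element $(1,1,1)\in F$. Otherwise choose $p$ maximal in $I\cap F$. Its upper covers lie in $F$, so they are absent from $I$, and they are toggled after $p$. Hence $p$ is removed.

Let $P=\T_n$. The set $\{z=0\}$ is an order ideal. If $I$ does not contain it, then $\row$ adds each of its minimal missing elements. If $I$ does contain it, then $\row$ removes $(n-2,n-2,0)$, which is maximal in $\T_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
By Theorems~\ref{thm:asm} and~\ref{thm:tsscpp}, $W(gI)$ is the cyclic shift of $W(I)$. By Lemma~\ref{lem:moves}, the shift acts nontrivially. This proves resonance. On an orbit of size $L$, the sequence of frames has periods $L$ and $3n-2$, and so has period $\gcd(L,3n-2)$. Lemma~\ref{lem:moves} now gives (2).

It remains to show, for $n\ge3$, that the shift has full order. Since $2n-2>(3n-2)/2$, it suffices to show that the frames of $I_s=g^s(\emptyset)$ have no period $d$ with $0<d<2n-2$.

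For $\T_n$, only the empty ideal has an empty frame, and its preimage under $\row$ is all of $\T_n$. Every element of $I_s$ has rank at most $s-1$, while $\T_n$ has an element of rank $2n-4$. So the empty frame cannot return before time $2n-2$.

For $\A_n$, let $a_s=\tp(I_s)$. The chain of elements $(1,j,j)$ is toggled from the bottom up, so $a_{s+1}\ge a_s-1$. We have $a_0=1$. Theorem~\ref{thm:asm} at $(n-1,n-1,1)$ gives $a_{n-1}=n$. At $(1,n-1,n-1)$, it shows that $a_d=1$ implies $a_{d-n+1}=n$. For $0<d\le n-1$ this would force $a_0\ge d+1$, so $a_d\ne1$. For $n-1\le d<2n-2$, the equality $a_{n-1}=n$ forces $a_d>1$. Hence no such $d$ is a period.
\end{proof}

\subsection{Typical orbits}
If the sequence of frames has a short period, then one side of the object is determined by the rest of it. We show that this is rare.

\begin{proof}[Proof of Theorem~\ref{thm:most}]
(1) Let $n\ge6$ and $q=3n-2$. Suppose $q$ does not divide the orbit size of $A$. Then its sequence of frames has period $d=q/\ell$ for some prime $\ell$ dividing $q$. We have $\ell\ne3$. The interval $[n,2n-3]$ contains a multiple of $d$: it contains $d$ if $\ell=2$, and $d\le n-2$ if $\ell\ge5$. Choose such a multiple $n+r$, with $0\le r\le n-3$ depending only on $n$ and $\ell$. By Corollary~\ref{cor:top},
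\[\tp(A)=n+1-\bt(\spro^{-r}(A)).\]
The map $\spro^{-1}$ updates the rows of the height function from last to first. So its new row $i$ depends only on the old rows $i-1,\dots,n$. Since $\bt$ is determined by row $n-1$, the right side above depends only on rows $2,\dots,n$ of the height function of $A$.

Condition on these rows. There are at most $\log_2q$ choices of $\ell$, so at most $\log_2q$ values of $\tp(A)$ give an orbit size not divisible by $q$. Row $2$ falls at exactly two columns $b_1<b_2$, and $\tp(A)$ is conditionally uniform on $\{b_1,\dots,b_2\}$. The exceptional proportion is therefore at most
\[\mathbb{E}\,\min\Big\{1,\ \frac{\log_2q}{b_2-b_1+1}\Big\}.\]
By a theorem of V.\ Gorin \cite[Theorem~1]{G}, $(b_2-b_1)/\sqrt n$ converges in distribution to a positive multiple of the eigenvalue gap of a $2\times2$ GUE matrix. This gap is almost surely positive, so the expectation tends to $0$.

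(2) Let $q=3N-1$. We count histories, identifying each with the order ideal it gives at times $0$ and $1$; this is Lemma~\ref{lem:hist} with $H$ the parity of rank. By Pechenik's frame theorem \cite{P1}, every history has period $2q$ on the face $x=N$. If $q$ does not divide the orbit size, then it has period $2d$ there, where $d=q/\ell$ for a prime $\ell\ne3$.

Put $r=0$ if $\ell=2$, and $r=d$ otherwise. Then $q\equiv r\pmod{2d}$ and $r\le q/5\le N-2$. For $p$ on the face $x=N$, Lemma~\ref{lem:box} gives
\[\omega(\bar p,\tau)=1-\omega(p,\tau-r).\]
For $\tau\in\{0,1\}$, the local equations determine the right side from the values at times $0$ and $1$ in the layers $x\ge N-r\ge2$. So, given $\ell$, the layer $x=1$ of the ideal is determined by the other layers. Hence there are at most $\log_2q\cdot|J([N-1]\times[N]^2)|$ exceptional histories. By MacMahon's formula,
\[\frac{|J([N-1]\times[N]^2)|}{|J([N]^3)|}=\prod_{j=1}^N\frac{N+j-1}{2N+j-1}\le\Big(\frac23\Big)^N.\qedhere\]
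\end{proof}

\begin{remark}
We have not proved the analogue of Theorem~\ref{thm:most} for TSSCPPs. In the cube of Section~\ref{sec:tsscpp}, opposite faces are copies of one another, so the argument above does not apply. We also do not determine which multiples of $3n-2$ occur as orbit sizes.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BS} A.\ Buch and M.\ Samuel, $K$-theory of minuscule varieties, \emph{J.\ Reine Angew.\ Math.} 719 (2016).
\bibitem{CF} P.\ Cameron and D.\ Fon-der-Flaass, Orbits of antichains revisited, \emph{European J.\ Combin.} 16 (1995).
\bibitem{DPS} K.\ Dilks, O.\ Pechenik, and J.\ Striker, Resonance in orbits of plane partitions and increasing tableaux, \emph{J.\ Combin.\ Theory Ser.\ A} 148 (2017). arXiv:1512.00365.
\bibitem{DSV} K.\ Dilks, J.\ Striker, and C.\ Vorland, Rowmotion and increasing labeling promotion, \emph{J.\ Combin.\ Theory Ser.\ A} 164 (2019). arXiv:1710.07179.
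\bibitem{EP} D.\ Einstein and J.\ Propp, Combinatorial, piecewise-linear, and birational homomesy for products of two chains, \emph{Algebr.\ Comb.} 4 (2021).
\bibitem{EKLP} N.\ Elkies, G.\ Kuperberg, M.\ Larsen, and J.\ Propp, Alternating-sign matrices and domino tilings I, \emph{J.\ Algebraic Combin.} 1 (1992).
\bibitem{G} V.\ Gorin, From alternating sign matrices to the Gaussian unitary ensemble, \emph{Comm.\ Math.\ Phys.} 332 (2014). arXiv:1306.6347.
\bibitem{PP} R.\ Patrias and O.\ Pechenik, Dynamics of plane partitions: proof of the Cameron--Fon-Der-Flaass conjecture, \emph{Forum Math.\ Sigma} 8 (2020). arXiv:2003.13152.
\bibitem{P1} O.\ Pechenik, Promotion of increasing tableaux: frames and homomesies, \emph{Electron.\ J.\ Combin.} 24 (2017). arXiv:1702.01358.
\bibitem{P2} O.\ Pechenik, Minuscule analogues of the plane partition periodicity conjecture of Cameron and Fon-Der-Flaass, \emph{Comb.\ Theory} 2 (2022). arXiv:2107.02679.
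\bibitem{S} J.\ Striker, A unifying poset perspective on alternating sign matrices, plane partitions, Catalan objects, tournaments, and tableaux, \emph{Adv.\ in Appl.\ Math.} 46 (2011).
\bibitem{SW} J.\ Striker and N.\ Williams, Promotion and rowmotion, \emph{European J.\ Combin.} 33 (2012). arXiv:1108.1172.
\bibitem{TY} H.\ Thomas and A.\ Yong, A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus, \emph{Algebra Number Theory} 3 (2009). arXiv:0705.2915.
\bibitem{V} C.\ Vorland, Homomesy in products of three chains and multidimensional recombination, \emph{Electron.\ J.\ Combin.} 26 (2019). arXiv:1705.02665.
\bibitem{W} B.\ Wieland, A large dihedral symmetry of the set of alternating sign matrices, \emph{Electron.\ J.\ Combin.} 7 (2000).
\end{thebibliography}

\end{document}
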